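\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\sE{{\mathcal E}} \def\sF{{\mathcal F}} \def\sC{{\mathcal C}}
\def\sO{{\mathcal O}} \def\sG{{\mathcal G}}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\bD{{\mathbb D}}
\def\bP{{\mathbb P}} \def\bE{{\mathbb E}}
\def\PP{{\bf P}} \def\EE{{\bf E}} \def\1{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Skorohod Convergence of Symmetric Markov Chains and Sharp Moment Conditions for Random Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for symmetric Markov chains to converge in the Skorohod topology to a symmetric Hunt process on a locally compact metric measure space. For conservative limits the criterion is also necessary. It yields discrete approximations for every regular Dirichlet form. We then determine the exact moment conditions for the quenched invariance principle for the conductances $\xi_{xy}|x-y|^{-d-\alpha}$ on $\Z^d$, with $\xi_{xy}$ i.i.d., for all $d\ge1$ and $0<\alpha<2$. From a fixed starting point it holds if and only if $\xi$ is integrable. Locally uniformly in the starting point it holds if and only if $\xi^{2d/(d+\alpha)}$, $\xi\log(2+\xi)$ or $\xi$ is integrable, according as $d>\alpha$, $d=\alpha$ or $d<\alpha$.
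\end{abstract}

\section{Introduction}

Let $X$ be a symmetric Hunt process on a metric measure space, and let $X^{(k)}$ be symmetric Markov chains on finer and finer discrete subsets of that space.

\medskip\noindent{\bf (Q1)} What must be added to Mosco convergence of the Dirichlet forms to obtain convergence of $X^{(k)}$ to $X$ in the Skorohod topology? Which processes $X$ are such limits?

\medskip\noindent The basic example in a random medium is the walk on $\Z^d$ that jumps from $x$ to $y$ at rate $\xi_{xy}|x-y|^{-d-\alpha}$, where $0<\alpha<2$ and the $\xi_{xy}=\xi_{yx}$ are independent copies of a variable $\xi\ge0$.

\medskip\noindent{\bf (Q2)} For which laws of $\xi$ does this walk scale to an $\alpha$-stable process in almost every environment?

\medskip
We first recall what is known. Chen, Kim and Kumagai \cite[Theorem 5.3]{CKK} proved Skorohod convergence, for absolutely continuous initial laws, when $X$ is a conservative pure jump process on a geodesic doubling space. Besides conditions that give Mosco convergence, they assume a bound on the jump rates, their condition (A1), which is uniform in $k$ and locally uniform in the site. Without it they obtain convergence in the weaker pseudo-path topology \cite[Theorem 6.2]{CKK}. Further approximation results are in \cite{MSS,CY}. Earlier, Ma, R\"ockner and Zhang \cite{MRZ} approximated general Dirichlet processes by chains living on the original state space.

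For {\bf (Q2)}, \cite{CKK} treats $d\ge2$ and absolutely continuous initial laws. The topology is the pseudo-path one if $\EE\xi^2<\infty$, and the Skorohod one if $\xi$ is bounded. The strongest result we know of is due to Chen, Kumagai and Wang \cite[Theorem 1.1]{CKW}. They prove Skorohod convergence from arbitrary convergent sequences of starting points. They assume that $d>4-2\alpha$ (or $d>2-2\alpha$ if $\alpha<1$), that $\PP(\xi=0)<1/2$, and that $\xi$ and $\xi^{-1}\1_{\{\xi>0\}}$ have moments of certain orders greater than $2(d+2)/d$. In \cite[Remark 1.2]{CKW} they leave open the optimal integrability condition, the largest admissible value of $\PP(\xi=0)$, and the need for negative moments. Homogenization of the associated equations is studied in \cite{FH,CCKW}. For long range percolation, which is a different model, see \cite{CS,BT}.

In this paper we answer {\bf (Q1)} by a condition on recovery sequences. It is always sufficient, and it is necessary when $X$ is conservative (Theorem \ref{t:wc}). In particular, the hypotheses under which \cite{CKK} obtains pseudo-path convergence already give Skorohod convergence. Every regular Dirichlet form can be approximated along any sequence of partitions with vanishing mesh (Theorem \ref{t:appr}). As in \cite{CKK}, these two theorems concern absolutely continuous initial laws.

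Our main result, Theorem \ref{t:rcm}, answers {\bf (Q2)} for walks started at points, for all $d\ge1$ and $0<\alpha<2$. Suppose only that $\xi$ is not identically zero. The quenched invariance principle from a fixed site holds if and only if $\EE\xi<\infty$. The locally uniform version considered in \cite{CKW} holds if and only if $\EE\Psi(\xi)<\infty$, where
\begin{equation}\label{e:Psi}
\Psi(s):=\begin{cases}s^{2d/(d+\alpha)}&\text{if } d>\alpha,\\ s\log(2+s)&\text{if } d=\alpha,\\ s&\text{if } d<\alpha.\end{cases}
\end{equation}
This settles the three questions of \cite{CKW} for i.i.d.\ variables on $\Z^d$. That paper also covers other graphs and variables that are not identically distributed, which we do not consider.

Several of our tools are borrowed. Proving tightness through resolvents and capacities is in the spirit of \cite{MRZ}. We use the forward-backward martingale decomposition \cite{LZ,DFGW}, the $H_{-1}$ method of Kipnis and Varadhan \cite{KV}, and a multiscale Poincar\'e inequality of the kind found in \cite{CCKW}. Annealed time reversal and dyadic Borel--Cantelli estimates were used to control short jumps in \cite{BT}. The sharp exponents come from comparing each conductance with the capacity of a single site.

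Sections 2 and 3 treat {\bf (Q1)}. Sections 4 and 5, which can be read independently of them, treat fixed and moving starting points in {\bf (Q2)}. The Appendix contains two time reversal estimates.

We write $\sE(u):=\sE(u,u)$ and $\sE_\lambda(u):=\sE(u)+\lambda\|u\|_2^2$. The entrance time of a set $A$ is $\sigma_A:=\inf\{t\ge0:X_t\in A\}$. Positive constants, which may vary from one occurrence to the next, are denoted by $c$.

\section{Tightness and weak convergence}

Let $(M,\rho)$ be a locally compact separable metric space, $M_\partial$ its one-point compactification, and $m$ a Radon measure with full support. Functions on $M$ vanish at $\partial$. Let $V_k\subset M$ have finitely many points in each compact set. Let $\{U_k(x):x\in V_k\}$ be a partition of $M$, up to null sets, into relatively compact Borel sets of measure $m_k(x)>0$. We assume that there are positive numbers $h_k\to0$ with $\rho(x,z)\le h_k$ for all $z\in U_k(x)$.

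We identify $L^2(V_k,m_k)$ with the space of functions in $L^2(M,m)$ that are constant on cells, and let $\pi_k$ be the orthogonal projection onto it. For $f\in C_c(M)$, both $\pi_kf$ and $f|_{V_k}$ tend to $f$ uniformly and in $L^2$.

Let $(\sE,\sF)$ and $(\sE^{(k)},\sF^{(k)})$ be regular Dirichlet forms on $L^2(M,m)$ and $L^2(V_k,m_k)$. Denote their Hunt processes by $X,X^{(k)}$, their semigroups by $T_t,T^{(k)}_t$ and their resolvents by $G_\lambda,G^{(k)}_\lambda$. We write $P_\varphi$ and $P^{(k)}_\varphi$ for the laws with initial measures $\varphi\,m$ and $(\pi_k\varphi)m_k$.

Call a sequence of sets $A_k\subset V_k$ {\em negligible} if $P^{(k)}_\varphi(\sigma_{A_k}\le T)\to0$ for all $T>0$ and $\varphi\in C_c^+(M)$. Equivalently, the potentials $e_{A_k}(x):=E^{(k)}_xe^{-\sigma_{A_k}}$ tend to $0$ in $L^1_{\rm loc}$. Since $\|e_A\|_2^2$ is at most the $1$-capacity of $A$, sets of vanishing capacity are negligible. For the same reason, for $u\in\sF^{(k)}$,
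\begin{equation}\label{e:cap}
P^{(k)}_\varphi\Big(\sup_{t\le T}|u(X^{(k)}_t)|>\eps\Big)\le e^T\eps^{-1}\|\varphi\|_2\,\sE^{(k)}_1(u)^{1/2}.
\end{equation}

Consider the following conditions.
\begin{description}
\item[(M)] If $u_k\in\sF^{(k)}$ and $u_k\to u$ weakly in $L^2$, then $\liminf_k\sE^{(k)}(u_k)\ge\sE(u)$, where $\sE:=\infty$ off $\sF$.
\item[(R)] There is a set $\sC\subset\sF\cap C_c(M)$, dense in $(\sF,\sE_1)$ and in $C_\infty(M)$, with the following property. For each $f\in\sC$ there are $f_k\in\sF^{(k)}$ such that $f_k\to f$ in $L^2$, $\limsup_k\sE^{(k)}(f_k)\le\sE(f)$, and the sets $\{x\in V_k:|f_k(x)-f(x)|>\eps\}$ are negligible for every $\eps>0$.
\item[(W)] For every probability density $\varphi$, $(X^{(k)},P^{(k)}_\varphi)$ converges weakly to $(X,P_\varphi)$ in $\bD_{M_\partial}[0,\infty)$ with the Skorohod topology.
\end{description}

Mosco convergence means {\bf (M)} together with the existence, for each $f$ in a dense subset of $\sF$, of $f_k$ with the first two properties in {\bf (R)}. It is equivalent to $T^{(k)}_t\pi_k\to T_t$ strongly for all $t$, and to $G^{(k)}_\lambda\pi_k\to G_\lambda$ strongly for all $\lambda$; see \cite{M} and \cite[Appendix]{CKK}.

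\begin{theorem}\label{t:wc}
Conditions {\bf (M)} and {\bf (R)} imply {\bf (W)}. If $X$ is conservative, then {\bf (W)} implies {\bf (M)} and {\bf (R)}.
\end{theorem}

\begin{proof}
We start with an observation used in both directions. Assume Mosco convergence, and let $f\in\sF\cap C_c(M)$ and $f_k$ have the first two properties in {\bf (R)}. Put $v_k:=\lambda G^{(k)}_\lambda\pi_kf$. Then
\[
\sE^{(k)}_\lambda(f_k-v_k)=\sE^{(k)}_\lambda(f_k)-2\lambda(f_k,f)+\lambda(v_k,f)\longrightarrow\sE(f)-\lambda(f-\lambda G_\lambda f,f).
\]
The limit tends to $0$ as $\lambda\to\infty$. So by \eqref{e:cap}, for $\varphi\in C_c^+(M)$ and $\eps,T>0$,
\begin{equation}\label{e:close}
\lim_{\lambda\to\infty}\limsup_{k\to\infty}P^{(k)}_\varphi\Big(\sup_{t\le T}|f_k-v_k|(X^{(k)}_t)>\eps\Big)=0.
\end{equation}

{\em Sufficiency.} By approximation in $L^1$ we may take $\varphi\in C^+_c(M)$. Strong convergence of the semigroups and the Markov property give convergence of $E^{(k)}_\varphi\prod_ig_i(X^{(k)}_{t_i})$ for $g_i\in C_c(M)$. These functions and the constants span a dense subspace of $C(M_\partial)$, so the finite dimensional distributions converge.

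By \cite[Theorems 3.9.1, 3.9.4 and Remark 3.9.5]{EK}, tightness follows if for each $f\in\sC$ and $\eps,T>0$ there are processes $Y^k$, and processes $Z^k$ bounded uniformly in $k$, such that $Y^k_t-\int_0^tZ^k_sds$ is a martingale and
\[
\limsup_kE^{(k)}_\varphi\sup_{t\le T}|Y^k_t-f(X^{(k)}_t)|<\eps .
\]
Take $Y^k=v_k(X^{(k)})$ and $Z^k=\lambda(v_k-\pi_kf)(X^{(k)})$. We have $|v_k|\le\|f\|_\infty$. Thus the last display holds for large $\lambda$, by \eqref{e:close} and {\bf (R)}.

{\em Necessity.} By {\bf (W)}, $T^{(k)}_t\pi_k\to T_t$ weakly. Since $\|T^{(k)}_t\pi_ku\|_2^2=(T^{(k)}_{2t}\pi_ku,u)$, the convergence is strong. Hence we have Mosco convergence. Take $f,f_k,v_k$ as above; we must prove negligibility. For $\eps,\delta\in(0,1)$ put
\[
A=A_k:=\big\{x\in V_k:\ P^{(k)}_x\big(|f(X^{(k)}_s)-f(x)|>\eps\text{ for some }s<\delta\big)>\eps\big\}.
\]
Let $F$ be the event that there are $s<t<T+1$ with $t-s<\delta$, $|f(X^{(k)}_t)-f(X^{(k)}_s)|>\eps$ and $X^{(k)}_s\in A$. Define $F'$ in the same way with $X^{(k)}_t\in A$ instead. Given $\eta>0$, conservativeness provides $\psi\in C_c(M)$ with $0\le\psi\le1$ and $E_\varphi[1-\psi(X_{T+1})]<\eta$. The strong Markov property and time reversal on $[0,T+1]$ give, for large $k$,
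\[
\eps P^{(k)}_\varphi(\sigma_A\le T)\le P^{(k)}_\varphi(F)\le\eta+E^{(k)}_\varphi[\psi(X^{(k)}_{T+1});F]\le2\eta+\|\varphi\|_\infty P^{(k)}_\psi(F').
\]
Apply the strong Markov property again at the first time $t$ that realizes $F'$, which is a jump time. It shows that $\eps P^{(k)}_\psi(F')$ is at most the $P^{(k)}_\psi$-measure of the following event: there are $s<t<u\le T+2$ with $u-s<2\delta$ such that $f(X^{(k)})$ changes by more than $\eps$ both from $s$ to $t$ and from $t$ to $u$. By tightness, this measure tends to $0$ as $\delta\to0$, uniformly in $k$. Therefore
\[
\lim_{\delta\to0}\limsup_kP^{(k)}_\varphi(\sigma_A\le T)=0.
\]
Off $A$ we have $|v_k-f|\le\eps+2\|f\|_\infty(\eps+e^{-\lambda\delta})+\sup_{V_k}|\pi_kf-f|$. So for large $\lambda$ and $k$,
\[
\{|f_k-f|>(3+4\|f\|_\infty)\eps\}\subset A\cup\{|f_k-v_k|>\eps\}.
\]
Now use \eqref{e:close}, letting $k\to\infty$, $\lambda\to\infty$ and $\delta\to0$ in this order.
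\end{proof}

\begin{remark}
Under either set of hypotheses of \cite[Theorem 6.2]{CKK}, Lemma 4.4 and Theorems 4.6 and 4.8 of that paper give {\bf (M)} and {\bf (R)}, with $\sC={\rm Lip}_c(M)$ and $f_k=\pi_kf$. The exceptional sets are then empty for large $k$. Thus conservativeness can be deleted from \cite[Theorem 5.3]{CKK}, and (A1) is not needed for tightness. In particular, their conditions (A2), (A3)$^*$ and (A4)$^*$ alone imply {\bf (W)}. Note also that {\bf (R)} allows $f_k$ to contain a corrector, as is needed in homogenization.
\end{remark}

\section{Discrete approximation}

Part (ii) below extends \cite[Theorem 5.4]{CKK}. It needs no doubling property, nested partitions, density for the jump kernel or conservativeness.

\begin{theorem}\label{t:appr}
{\rm (i)} Let $(\sE,\sF)$ be any regular Dirichlet form. There are $t_k\to0$ such that the chains on $V_k$ with generators $t_k^{-1}(\pi_kT_{t_k}-I)$ satisfy {\bf (W)}.

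{\rm (ii)} Let $J(dz,dz')=j(z,dz')m(dz)$ be a symmetric measure off the diagonal, with $\int_{K\times M}(\rho^2\wedge1)\,dJ<\infty$ for all compact $K$. Let
\[
\sE(u)=\frac12\int(u(z)-u(z'))^2\,dJ,\qquad\sF=\{u\in L^2:\sE(u)<\infty\},
\]
and assume that ${\rm Lip}_c(M)$ is dense in $(\sF,\sE_1)$. Let $N_k\subset V_k\times V_k$ be symmetric, with $\{\rho\ge h_k'\}\subset N_k\subset\{\rho\ge4h_k\}$ for some $h'_k\to0$. Then the minimal chains with jump rates $\1_{N_k}(x,y)J(U_k(x)\times U_k(y))/m_k(x)$ satisfy {\bf (W)}.
\end{theorem}

\begin{proof}
(i) The bounded forms $\sE^{[t]}(u):=t^{-1}(u-T_tu,u)$ increase to $\sE$ as $t\downarrow0$, and $\sE^{(k)}$ is the restriction of $\sE^{[t_k]}$ to $L^2(V_k,m_k)$. If $u_k\to u$ weakly, then $\liminf\sE^{(k)}(u_k)\ge\sE^{[t]}(u)$ for each $t$. This gives {\bf (M)}. Choose $\sC$ countable, and let $t_k\to0$ so slowly that $t_k^{-1/2}\|\pi_kf-f\|_2\to0$ for all $f\in\sC$. Then {\bf (R)} holds with $f_k=\pi_kf$, because
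\[
\sE^{(k)}(\pi_kf)^{1/2}\le\sE(f)^{1/2}+t_k^{-1/2}\|\pi_kf-f\|_2.
\]

(ii) For $\delta>0$ and large $k$ we have $\sE^{(k)}(u)\ge\frac12\int_{\{\rho>\delta\}}(u(z)-u(z'))^2dJ$. The right side is convex and, by Fatou's lemma, lower semicontinuous on $L^2$. Hence it is weakly lower semicontinuous, and {\bf (M)} follows on letting $\delta\to0$. For $f\in{\rm Lip}_c(M)$ take $f_k=f|_{V_k}$. If $(x,y)\in N_k$, $z\in U_k(x)$ and $z'\in U_k(y)$, then $\rho(x,y)\le2\rho(z,z')$. So $(f(x)-f(y))^2\le c(\rho(z,z')^2\wedge1)$. For large $k$ the left side vanishes unless $z$ or $z'$ lies in a fixed compact set. Dominated convergence gives $\sE^{(k)}(f_k)\to\sE(f)$, and {\bf (R)} follows.
\end{proof}

\section{Random walk in random conductance}

Let $d\ge1$ and $0<\alpha<2$. An {\em edge} is any pair $e=\{x,y\}$ of distinct sites of $\Z^d$, and $|e|:=|x-y|$. Under $\PP$, let $\omega=(\xi_e)$ consist of independent copies of $\xi\ge0$, with $\mu:=\EE\xi\in(0,\infty]$. From now on
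\[
J(z):=|z|^{-d-\alpha},\qquad C_{xy}:=\xi_{xy}J(x-y),\qquad C(x):=\sum_yC_{xy},
\]
and sums over $z$ omit $z=0$. Let $X$ be the chain with generator $Lu(x)=\sum_yC_{xy}(u(y)-u(x))$. Let $P_x$ be its law in the environment $\omega$, and let $\bP$ be the average of $P_0$ under $\PP$. If $\mu<\infty$, then $X$ does not explode and the environment seen from $X$ is stationary under $\bP$; see the Appendix. In this case let $Z$ be the symmetric $\alpha$-stable process with $Z_0=0$ and L\'evy measure $\mu J(z)dz$. Put $X^{(k)}_t:=k^{-1}X_{k^\alpha t}$. Weak convergence refers to the Skorohod topology of $\bD_{\R^d}[0,\infty)$.

\begin{theorem}\label{t:rcm}
{\rm (i)} If $\mu<\infty$, then $\PP$-a.s., for every $x\in\Z^d$, $(X^{(k)},P_x)$ converges weakly to $Z$. If $\mu=\infty$ and the rates $C(x)$ are finite, then $\PP$-a.s.\ the exit time of $X^{(k)}$ from any ball tends to $0$ in $P_0$-probability.

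{\rm (ii)} Let $\mu<\infty$ and let $\Psi$ be given by \eqref{e:Psi}. If $\EE\Psi(\xi)<\infty$, then $\PP$-a.s., for all $x\in\R^d$ and all $x_k\in\Z^d$ with $x_k/k\to x$, $(X^{(k)},P_{x_k})$ converges weakly to $x+Z$. If $\EE\Psi(\xi)=\infty$, then $\PP$-a.s.\ there is such a sequence $(x_k)$ for which these laws are not tight.
\end{theorem}

We assume $\mu<\infty$ unless stated otherwise. Let $\Delta_k(x)$ be the Prohorov distance between the law of $X^{(k)}-X^{(k)}_0$ under $P_x$ and the law of $Z$. If $k=bk'$ with $k'$ a power of $2$ and $b\in[1,2)$, then $X^{(k)}_t=b^{-1}X^{(k')}_{b^\alpha t}$. This rescaling is jointly continuous in $b$ and the path, and it preserves the law of $Z$. Hence $\Delta_{k'}(x_k)\to0$ implies $\Delta_k(x_k)\to0$.

So {\em from now on $k\ge2$ is a power of $2$}, and ``eventually'' means ``$\PP$-a.s.\ for all large such $k$''. Note that every negative power of $k$ is summable. Put
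\[
\lambda:=k^{-\alpha},\qquad g_k:=\begin{cases}1&\text{if }d>\alpha,\\ \log k&\text{if }d=\alpha,\\ k^{\alpha-d}&\text{if }d<\alpha.\end{cases}
\]
The Dirichlet form of $X$ on $\ell^2(\Z^d)$ is $\sE(u)=\sum_eC_e(\nabla_eu)^2$. Its domain consists of all $u\in\ell^2$ of finite energy \cite[Theorem 3.1]{CKK}. Let $G(x,y)$ be the kernel of $(\lambda-L)^{-1}$. Recall that $G(x,y)\le G(y,y)=\sup_uu(y)^2/\sE_\lambda(u)$.

\subsection{Green function estimates}

Fix $a>0$ with $p_0:=\PP(\xi\ge a)>0$. Call $e$ {\em open} if $\xi_e\ge a$, and let $\sO$ be the $\sigma$-field generated by the set of open edges. Given $\sO$, the $\xi_e$ are independent, and
\begin{equation}\label{e:cond}
\EE[F(\xi_e)\mid\sO]\le c\,\EE F(\xi)\qquad\text{for every }F\ge0.
\end{equation}
A superscript $o$ refers to the conductances $C^o_e:=a|e|^{-d-\alpha}\1_{\{e\text{ open}\}}\le C_e$. A dyadic cube of side $s\in\{1,2,4,\dots\}$ is a set $s(y+[0,1)^d)\cap\Z^d$ with $y\in\Z^d$. For such a cube $Q$, put $\sE^o_{Q,\lambda}(u):=\sum_{e\subset Q}C^o_e(\nabla_eu)^2+\lambda\sum_Qu^2$.

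\begin{lemma}\label{l:poin}
There are $\sO$-measurable powers of two $r(x)$, with $\sup_x\PP(r(x)>r)\le c_1e^{-c_2r}$, for which the following holds. If $Q$ is a dyadic cube of side $k$, $A\subset Q$, and $r$ is a power of $2$ with $\max_Ar(x)\le r\le k$, then
\begin{equation}\label{e:poin}
\sum_Au^2\le c\Big(r^\alpha+|A|\sum_{r\le s\le k}s^{\alpha-d}\Big)\sE^o_{Q,\lambda}(u),
\end{equation}
where $s$ runs over powers of $2$. Moreover,
\begin{equation}\label{e:diag}
G(x,x)\le G^o(x,x)\le c\,(r(x)^\alpha+g_k).
\end{equation}
\end{lemma}

\begin{proof}
Call a dyadic cube $Q'$ of side $s$ {\em good} if any two of its sites have at least $p_0^2s^d/2$ common open neighbours in $Q'$. By Hoeffding's inequality this fails with probability at most $ce^{-s^d/c}$. Let $Q_s(x)$ be the dyadic cube of side $s$ containing $x$. Let $r(x)$ be the least $r$ such that $Q_s(x)$ is good for all $s\ge r$. The tail bound follows.

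Put $D(Q'):=s^{-d-\alpha}\sum_{e\subset Q'\text{ open}}(\nabla_eu)^2$, and let $u_{Q'}$ be the mean of $u$ on $Q'$. An edge $e$ lies in at most one cube of side $s$, and only if $s\ge|e|/\sqrt d$. Hence $\sum_{Q'\subset Q}D(Q')\le c\,\sE^o_{Q,\lambda}(u)$. If $Q'$ is good, averaging over open paths of two steps gives
\[
\sum_{Q'}(u-u_{Q'})^2=\frac1{2s^d}\sum_{x,y\in Q'}(u(x)-u(y))^2\le cs^\alpha D(Q').
\]
Thus $\sum_{x\in A}(u(x)-u_{Q_r(x)})^2\le cr^\alpha\sE^o_{Q,\lambda}(u)$. For $x\in A$ and $r<s\le k$ we also get $(u_{Q_{s/2}(x)}-u_{Q_s(x)})^2\le cs^{\alpha-d}D(Q_s(x))$, while $u_Q^2\le k^{\alpha-d}\lambda\sum_Qu^2$. Telescoping and the Cauchy--Schwarz inequality give
\[
u_{Q_r(x)}^2\le c\sum_{r\le s\le k}s^{\alpha-d}\,\sE^o_{Q,\lambda}(u).
\]
This proves \eqref{e:poin}. For \eqref{e:diag}, take $A=\{x\}$ and $r=r(x)$ if $r(x)\le k$, and use $G^o(x,x)\le k^\alpha$ otherwise.
\end{proof}

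In the other direction, there is a deterministic $\phi_k\in\ell^2(\Z^d)$ such that
\begin{equation}\label{e:test}
0\le\phi_k\le\phi_k(0)=1,\qquad\EE\,\sE_\lambda(\phi_k)\le c/g_k.
\end{equation}
Indeed, let $\bar G$ be the resolvent kernel for $\xi\equiv1$, and put $\phi_k:=\bar G(0,\cdot)/\bar G(0,0)$. Then $\EE\,\sE_\lambda(\phi_k)\le(1\vee\mu)/\bar G(0,0)$. Since $\sum_zJ(z)(1-\cos\theta\cdot z)\le c|\theta|^\alpha$, Fourier inversion gives
\[
\bar G(0,0)\ge(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{d\theta}{\lambda+c|\theta|^\alpha}\ge g_k/c.
\]

\subsection{An annealed estimate}

Put $w_z:=(|z|/k)^2\wedge1$ and $Y_z:=g_kC_{0z}$. Our error terms will be expressed through
\[
H_k:=\sum_z\EE\big[1\wedge\big(w_z(Y_z\wedge Y_z^2)\big)\big].
\]

\begin{lemma}\label{l:sum}
{\rm (i)} $\sum_kk^\alpha H_k/g_k<\infty$.

{\rm (ii)} If $d\le\alpha$ and $\EE\Psi(\xi)<\infty$, then $\sum_kk^dH_k<\infty$.

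{\rm (iii)} If $d>\alpha$ and $\EE\Psi(\xi)<\infty$, then $k^\alpha H_k\le ck^{\alpha-(d\wedge2)}\log k$.
\end{lemma}

\begin{proof}
(i) Fix $i\in\Z$, and put $w:=4^i\wedge1$ and $s_k:=(2^ik)^{d+\alpha}/g_k$. The sites with $2^ik\le|z|<2^{i+1}k$ contribute at most
\[
c\,2^{-i\alpha}\,\EE\min\{s_k,\ w\xi,\ w\xi^2/s_k\}
\]
to $k^\alpha H_k/g_k$. We have $s_{2k}\ge2s_k$. Summing separately over $s_k<w\xi$, $w\xi\le s_k\le\xi$ and $s_k>\xi$, we obtain
\[
\sum_k\min\{s_k,w\xi,w\xi^2/s_k\}\le c(1+|i|)w\xi .
\]
Finally, $\sum_i2^{-i\alpha}(4^i\wedge1)(1+|i|)^2<\infty$ because $0<\alpha<2$.

(ii) For $d<\alpha$ this is (i). For $d=\alpha=1$ each term has the extra factor $\log k\le c(1+|i|+\log^+s_k)$. The same three sums are now at most $c(1+|i|)^2w\,\xi\log(2+\xi)$.

(iii) Let $p:=2d/(d+\alpha)\in(1,2)$. Since $Y\wedge Y^2\le Y^p$, we have $H_k\le c\sum_zw_z|z|^{-2d}$, which gives the bound.
\end{proof}

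Call a continuous $f:\R^d\to\R$ {\em admissible} if it is odd with $|f(z)|\le|z|\wedge1$, or even with $|f(z)|\le|z|^2\wedge1$. Define
\[
A^{k,f}_t:=\int_0^t\sum_z(\xi_{X_s,X_s+z}-\mu)J(z)f(z/k)\,ds .
\]

\begin{proposition}\label{p:ann}
There is $\eps_0=\eps_0(d,\alpha)>0$ such that for admissible $f$, all $b,T>0$ and all large $k$,
\[
\bP\Big(\sup_{t\le Tk^\alpha}|A^{k,f}_t|>b\Big)\le c_{b,T}\big(k^{-\eps_0}+k^\alpha H_k/g_k\big).
\]
\end{proposition}

\begin{proof}
Put $\ell_0:=k^{(d/2+2\alpha)/(d+2\alpha)}$ and $a_z:=J(z)f(z/k)$. For $e=\{x,y\}$ write $w_e:=w_{x-y}$. An edge with $|e|>\ell_0$ is {\em light} if $g_kC_e\le1$, and {\em heavy} if $w_eg_kC_e>1$. All other edges, including those with $|e|\le\ell_0$, are {\em medium}. We split $\sum_za_z\xi_{X_s,X_s+z}$ accordingly.

\smallskip
{\em Heavy edges.} These contribute nothing until the walk visits one of their endpoints. Let $h_e(x):=E_xe^{-\lambda\sigma_e}$, regarding $e$ as a set of two sites. This is the $\lambda$-potential of a measure whose mass is the $\lambda$-capacity of $e$. So
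\[
\lambda\sum_xh_{\{0,z\}}(x)\le\sE_\lambda\big(\phi_k\vee\phi_k(\cdot-z)\big).
\]
The test function equals $1$ at both $0$ and $z$, so the right side is independent of $\xi_{0z}$. By \eqref{e:test} its mean is at most $c/g_k$. By translation invariance, the $\bP$-probability of visiting an endpoint of a heavy edge by time $Tk^\alpha$ is at most
\[
e^T\sum_z\EE\Big[\1_{\{\{0,z\}\text{ heavy}\}}\sum_xh_{\{0,z\}}(x)\Big]\le\frac{ck^\alpha}{g_k}\sum_z\PP(w_zY_z>1)\le\frac{ck^\alpha H_k}{g_k}.
\]

\smallskip
{\em Medium edges.} Let $D_t$ be their contribution. By the definition of $H_k$,
\[
\beta:=k^\alpha\,\EE\sum_zC_{0z}w_z\1_{\{\{0,z\}\text{ medium}\}}\le c(\ell_0/k)^{2-\alpha}+k^\alpha H_k/g_k.
\]
If $f$ is even, stationarity gives $\bE\sup_{t\le Tk^\alpha}|D_t|\le T\beta$. If $f$ is odd, apply Lemma \ref{l:rev}(i) to $\theta(x,y)=f((y-x)/k)\1_{\{\{x,y\}\text{ medium}\}}$. It gives $\bE\sup_{t\le Tk^\alpha}D_t^2\le9T\beta$.

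\smallskip
{\em Light edges.} Put $\zeta_e:=\xi_e\1_{\{e\text{ light}\}}$ and $U(x):=\sum_za_z\zeta_{x,x+z}$. It remains to control the integral along the path of
\[
U-\mu\sum_za_z=\big(U-\EE[U\mid\sO]\big)+\big(\EE[U\mid\sO]-\EE U\big)+\Big(\EE U-\mu\sum_za_z\Big)=:U_1+U_2+U_3.
\]
The constant $U_3$ vanishes if $f$ is odd. If $f$ is even, then $k^\alpha U_3\to0$. Indeed, the sites $|z|\le\eta k$ contribute at most $c\eta^{2-\alpha}$ to $k^\alpha|U_3|$, and for $|z|>\eta k$ the truncation level $|z|^{d+\alpha}/g_k$ tends to infinity uniformly.

The variable $U_2(0)$ is a sum of independent centred terms, bounded by $cJ(z)$ because of \eqref{e:cond}. Hence
\[
\bE\Big(\int_0^{Tk^\alpha}|U_2(X_s)|ds\Big)^2\le ck^{2\alpha}\sum_{|z|>\ell_0}J(z)^2\le ck^{-d/2}.
\]

For $U_1$ we solve the resolvent equation in the open environment, whose Green function is $\sO$-measurable. Put $u(x):=\sum_yG^o(x,y)U_1(y)$. Both $U_1$ and $u$ are stationary and square integrable, and
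\[
U_1(x)=\lambda u(x)-\sum_yC_{xy}\theta(x,y),\qquad\theta(x,y):=\frac{C^o_{xy}}{C_{xy}}(u(y)-u(x)),
\]
with $0/0:=0$. Use Lemma \ref{l:rev}(i), the bound $C^o\le C$ and translation invariance to get
\[
\bE\sup_{t\le Tk^\alpha}\Big(\int_0^tU_1(X_s)ds\Big)^2\le ck^\alpha\,\EE\Big[\lambda u(0)^2+\frac12\sum_yC^o_{0y}(u(y)-u(0))^2\Big]=ck^\alpha\,\EE[u(0)U_1(0)].
\]
Given $\sO$, each $U_1(y)$ is a sum of independent centred terms. For $y\ne0$, the sums $U_1(0)$ and $U_1(y)$ share only the edge $\{0,y\}$. Also $G^o(0,y)\le G^o(0,0)$ and $|a_{-z}|=|a_z|$. So \eqref{e:cond} and \eqref{e:diag} give
\[
\EE[u(0)U_1(0)]\le c\,\EE[G^o(0,0)]\sum_za_z^2\,\EE\zeta_{0z}^2\le\frac c{g_k}\sum_zw_z\EE[Y_z^2;Y_z\le1]\le\frac{cH_k}{g_k}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Fixed starting point}

The jump compensator $\nu^k$ of $X^{(k)}$ satisfies
\[
f*\nu^k_t=A^{k,f}_{k^\alpha t}+t\mu k^\alpha\sum_zJ(z)f(z/k).
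\]
The last term vanishes for odd admissible $f$, and tends to $t\mu\int fJ\,dz$ for even admissible $f$.

Fix a bounded, continuous, odd truncation function $\chi:\R^d\to\R^d$, equal to the identity near $0$. We use \cite[Theorem VIII.2.17]{JS}. It says that semimartingales started at $0$ converge weakly to a L\'evy process if three quantities converge in probability to those of the limit: the first characteristic, locally uniformly in time; the modified second characteristic, at each time; and $f*\nu^k_t$, for each $t$ and each $f$ in a fixed countable class of bounded continuous functions vanishing near $0$. In our case the first two quantities are $\chi_i*\nu^k$ and $(\chi_i\chi_j)*\nu^k$.

Split all these functions into even and odd parts and normalize them. This gives a list $f_1,f_2,\dots$ of admissible functions. Define the stationary random sets of bad sites
\[
B_{k,n}:=\Big\{x\in\Z^d:\ P_x\Big(\max_{i\le n}\sup_{t\le nk^\alpha}|A^{k,f_i}_t|>\frac1n\Big)>\frac1n\Big\}.
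\]
The cited theorem gives, in almost every environment and for every sequence $n_k\to\infty$,
\begin{equation}\label{e:good}
\sup_{x\notin B_{k,n_k}}\Delta_k(x)\longrightarrow0.
\end{equation}
By Proposition \ref{p:ann} and Markov's inequality,
\begin{equation}\label{e:bad}
\PP(x\in B_{k,n})\le c_n\big(k^{-\eps_0}+k^\alpha H_k/g_k\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rcm}(i)]
By \eqref{e:bad} and Lemma \ref{l:sum}(i), for all $x$ and $n$ we have $x\notin B_{k,n}$ eventually. Hence $x\notin B_{k,n_k}$ for large $k$ if $n_k\to\infty$ slowly enough, and \eqref{e:good} applies.

Now let $\mu=\infty$, and fix $R,N\ge1$. Apply Hoeffding's inequality to $\sum_{2Rk<|z|\le3Rk}\xi_{x,x+z}\wedge N$, and then the Borel--Cantelli lemma. Almost surely, for all large integers $k$, the walk jumps out of $B(0,Rk)$ at rate at least $c_R\,k^{-\alpha}\EE[\xi\wedge N]$ from every site of this ball. Let $N\to\infty$.
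\end{proof}

\section{Moving starting points}

Fix an integer $R\ge3$, and put
\[
\Lambda:=[-Rk,Rk)^d\cap\Z^d,\qquad\Lambda_0:=[-(R-2)k,(R-2)k]^d\cap\Z^d.
\]
By Lemma \ref{l:poin} there are deterministic powers of two $r_k\le c\log k$ such that $\max_\Lambda r(x)\le r_k$ eventually. In the first two subsections we assume $\EE\Psi(\xi)<\infty$ and prove that $\max_{\Lambda_0}\Delta_k\to0$ almost surely. As $R$ is arbitrary, this is the first assertion of Theorem \ref{t:rcm}(ii).

\subsection{The case $d\le\alpha$}

Here a single site has enough capacity to exclude all bad sites from $\Lambda$. Fix $n$, and let $B:=B_{k,n}$ and $h(x):=E_xe^{-\lambda\sigma_B}$. By stationarity, the strong Markov property at $\sigma_B$ and Proposition \ref{p:ann},
\[
\EE h(0)\le2\bP(\sigma_B\le k^\alpha)\le2n\,\bP\Big(\max_{i\le n}\sup_{t\le(n+1)k^\alpha}|A^{k,f_i}_t|>\frac1{2n}\Big)\le c_n\big(k^{-\eps_0}+k^\alpha H_k/g_k\big).
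\]
We have $h=1$ on $B$ and $(\lambda-L)h=0$ off $B$. So $h\cdot(\lambda-L)h=(\lambda-L)h$. Taking expectations at $0$ and using translation invariance,
\[
\EE\Big[\lambda h(0)^2+\frac12\sum_yC_{0y}(h(y)-h(0))^2\Big]=\lambda\EE h(0).
\]
Suppose that $x\in B\cap\Lambda$ and $r(x)\le r_k$. Since $r_k^\alpha\le cg_k$, inequality \eqref{e:poin} with $A=\{x\}$ gives $1\le cg_k\sE^o_{Q,\lambda}(h)$, where $Q$ is one of the $(2R)^d$ dyadic cubes of side $k$ in $\Lambda$. Therefore
\[
\PP\Big(B\cap\Lambda\ne\emptyset,\ \max_\Lambda r(x)\le r_k\Big)\le cg_kk^{d-\alpha}\EE h(0)\le c_n\big(k^{-\eps_0}\log k+k^dH_k\big).
\]
This is summable by Lemma \ref{l:sum}(ii). So for every $n$, eventually $B_{k,n}\cap\Lambda=\emptyset$. Now \eqref{e:good} gives the claim.

\subsection{The case $d>\alpha$}

In this case we show that the walk leaves the bad set before it has moved far. Put $p:=2d/(d+\alpha)$ and $q:=d/\alpha$. Then
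\begin{equation}\label{e:p}
1<p<q\wedge2,\qquad\EE C_e^p=c|e|^{-2d}.
\end{equation}
Let $\|\cdot\|_q$ be the norm of $\ell^q(\Lambda)$.

\begin{lemma}\label{l:occ}
Eventually, for all $x\in\Z^d$ and all $W\ge0$ supported in $\Lambda$,
\[
E_x\int_0^{k^\alpha}W(X_s)\,ds\le(\log k)^3\|W\|_q.
\]
\end{lemma}

\begin{proof}
Let $u:=G(x,\cdot)$. For $s>0$ we have $\sE_\lambda(u\wedge s)\le\sE_\lambda(u,u\wedge s)\le s$. Let $Q\subset\Lambda$ be a dyadic cube of side $k$, and let $s$ be the $j$th largest value of $u$ on $Q$. Apply \eqref{e:poin} to $u\wedge s$, on a set of $j$ sites where $u\ge s$, with $r$ the least power of $2$ not less than $r_k\vee j^{1/d}$. We get $js^2\le cr^\alpha s$, so $s\le cr_k^\alpha j^{-(1-1/q)}$. Thus $\|u\|_{q/(q-1)}\le c(\log k)^{1+\alpha}$. The expectation in the lemma is at most $3\sum_yu(y)W(y)$, and H\"older's inequality applies.
\end{proof}

\begin{proposition}\label{p:short}
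Let $\gamma>0$ and $t_k:=k^{\alpha-\gamma}$. Almost surely, for every $\eta>0$,
\[
\max_{x\in\Lambda_0}P_x\Big(\sup_{t\le t_k}|X_t-x|>\eta k\Big)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Take $\eps>0$ small in terms of $d,\alpha,\gamma$, and put
\[
\ell:=k^{1-\eps},\qquad K:=(k/\ell)^{(2-\alpha)/10},\qquad\kappa:=\frac{2d\eps}{(q\wedge2)-p}.
\]
An edge is {\em short} if $|e|\le\ell$, and {\em long} otherwise. A short edge is {\em strong} if $C_e>K$. A long edge is {\em special} if $C_e>k^{-\kappa}$. A {\em cluster} is a connected component, possibly a single site, of the graph of strong edges. Let $\tau:=k^\alpha\wedge\sigma_{\Lambda^c}$. All estimates under $P_x$ below are uniform in $x\in\Lambda_0$.

On an enlarged probability space, define conductances $C'$ by resampling each special edge independently, conditioned not to be special. Then $C'$ is independent of the set of special edges. The $C'_e$ are independent, and $\EE C'_e\le\EE C_e$. Fix an integer $n_0$ with $K^{n_0}\ge k^{d+1}$. Let $\sG_k$ be the event, determined by $C'$, that
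\begin{equation}\label{e:G}
\text{clusters meeting $\Lambda$ have at most $n_0$ sites, and}\quad\max_{y\in\Lambda}\sum_{z:\,\{y,z\}\text{ not strong}}C'_{yz}\le K^2.
\end{equation}
Since $\sum_z\PP(C_{0z}>K)\le c/K$, the expected number of trees of $n_0$ strong edges containing a given site is at most $cK^{-n_0}$. Each sum $\Sigma$ in \eqref{e:G} has bounded mean and independent terms in $[0,K]$, so $\EE e^{\Sigma/K}\le c$. Hence $\PP(\sG_k^c)\le ck^d(K^{-n_0}+e^{-K})$, and $\sG_k$ holds eventually.

\smallskip
{\em Step 1: short jumps.} We collapse the clusters. For $y\in\Lambda$, let $\Phi(y)$ be the lexicographically first site of the cluster of $y$, and let $\delta(y)\le n_0\ell$ be the Euclidean diameter of this cluster. Fix a coordinate. Let $\theta(y,z)$ be that coordinate of $(\Phi(z)-\Phi(y))/k$ if $\{y,z\}\subset\Lambda$ is short, and $0$ otherwise. Then $\theta$ vanishes on strong edges. Put
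\[
W(y):=\sum_zC_{yz}\theta(y,z)^2,\qquad W_0(y):=\sum_{|z-y|\le\ell}C_{yz}\1_{\{C_{yz}\le K\}}|z-y|^2.
\]
We have $|\Phi(z)-\Phi(y)|\le|z-y|+\delta(y)+\delta(z)$. A symmetric nonnegative kernel with row sums at most $K^2$ has norm at most $K^2$ on $\ell^q$. So \eqref{e:G} gives
\[
\|W\|_q\le3k^{-2}\big(\|W_0\|_q+2K^2\|\delta^2\|_q\big).
\]
Note that $2q-d=(2-\alpha)q>0$. By \eqref{e:p} and Rosenthal's inequality for nonnegative variables,
\[
\EE W_0(y)^q\le c\ell^{(2-\alpha)q}+cK^q\sum_{|z|\le\ell}|z|^{2q-2d}\le cK^q\ell^{(2-\alpha)q}.
\]
On $\sG_k$ we have $\|\delta^2\|_q^q\le c\sum|e|^{2q}$, where the sum is over strong edges within distance $n_0\ell$ of $\Lambda$. By \eqref{e:p} this sum has mean at most $ck^d\ell^{(2-\alpha)q}$. By Markov's inequality and the Borel--Cantelli lemma, eventually $\|W_0\|_q\le K^2k^\alpha\ell^{2-\alpha}$ and $\|\delta^2\|_q\le Kk^\alpha\ell^{2-\alpha}$. Hence
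\[
\|W\|_q\le9K^3(\ell/k)^{2-\alpha}=9K^{-7}.
\]

Let $S_t$ and $N_t$ be associated with $\theta$ as in the Appendix. By Lemma \ref{l:occ}, eventually $E_xN_{k^\alpha}\le K^{-6}$. Also $\sum_\Lambda C(y)\le k^{d+1}$ eventually. Lemma \ref{l:rev}(ii) with $v=K^{-4}$ yields
\[
P_x\Big(\sup_{t\le k^\alpha}|S_t|>1/K\Big)\le K^{-2}+ck^{d+3}e^{-K^2/8}\longrightarrow0.
\]
So with probability $1-o(1)$ the following holds. On every subinterval of $[0,\tau)$ without long jumps, the displacement of $X$ is at most $2\sqrt d\,k/K+2n_0\ell=o(k)$.

\smallskip
{\em Step 2: long edges that are not special.} Let $V(y)$ be the total conductance of these edges at $y$. Then $\EE V(y)\le c\ell^{-\alpha}$, and by \eqref{e:p}
\[
\sum_{|z|>\ell}\EE\big[C_{0z}^{q\wedge2};C_{0z}\le k^{-\kappa}\big]\le ck^{-2d\eps}\ell^{-d}=ck^{-d-d\eps}.
\]
It follows that $\EE|V(y)-\EE V(y)|^q\le ck^{-d-d\eps}$, by the von Bahr--Esseen inequality if $q\le2$ and by Rosenthal's inequality if $q>2$. Hence eventually $\|V-\EE V\|_q\le k^{-\alpha\eps/2}$. By Lemma \ref{l:occ}, the expected number of jumps from sites of $\Lambda$ along such edges by time $t_k$ is at most
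\[
ct_k\ell^{-\alpha}+(\log k)^3k^{-\alpha\eps/2}.
\]
This tends to $0$ if $\alpha\eps<\gamma$.

\smallskip
{\em Step 3: the walk meets at most one special edge.} Let $\Gamma$ be the set of sites of $\Lambda$ lying on special edges. Put $\varrho:=k^{\kappa p}\ell^{-d}=k^{-d+O(\eps)}$. By \eqref{e:p}, a given edge is special with probability at most $c\varrho^2$, and the expected number of special edges at a site is at most $c\varrho$. Hence $\PP(u,v\in\Gamma)\le c\varrho^2$ for $u\ne v$. Also, since $k^d\varrho^2$ is summable, eventually no site of $\Lambda$ lies on two special edges.

Say that a {\em transfer} occurs if, before $\tau$, the walk leaves some $u\in\Gamma$ along a non-special edge and the next site of $\Gamma$ that it occupies, still before $\tau$, is some $v\ne u$. Let $F(z,v)$ be the probability that the $C'$-walk started at $z$ visits $v$ before $\tau$. The walks in $C$ and $C'$ have the same law until they reach $\Gamma\cup\Lambda^c$. By Lemma \ref{l:occ}, the expected time that $X$ spends at a given site before $\tau$ is at most $(\log k)^3$. So
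\[
P_x(\text{a transfer occurs})\le(\log k)^3\,\Xi,\qquad\Xi:=\sum_{u,v\in\Gamma,\ u\ne v}\ \sum_{z\in\Lambda}C'_{uz}F(z,v).
\]
On $\sG_k$, the $C'$-walk makes on average at most $K^2k^\alpha$ jumps along non-strong edges before $\tau$. Between two such jumps it stays in one cluster. Thus $\sum_vF(z,v)\le n_0(1+K^2k^\alpha)$. Since $\Gamma$ and $C'$ are independent,
\[
\EE[\Xi;\sG_k]\le c\varrho^2k^dK^2k^\alpha\le ck^{\alpha-d+O(\eps)}.
\]
For small $\eps$ we conclude that $(\log k)^3\Xi\to0$ almost surely. If no transfer occurs, then all sites of $\Gamma$ visited before $\tau$ lie on one special edge $e_*$, namely the one containing $X_{\sigma_\Gamma}$.

\smallskip
{\em Step 4: edges of macroscopic length.} Fix a rational $\eta\in(0,1/2)$. We claim that eventually
\begin{equation}\label{e:macro}
C_{uv}\,G(u,u)\le\eta\qquad\text{whenever }u\in\Lambda\text{ and }|u-v|\ge\eta k.
\end{equation}
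By \eqref{e:diag}, $G(u,u)\le c\,r(u)^\alpha$. Condition on $\sO$ and use \eqref{e:cond}. The sum over $k,u,v$ of the probabilities that \eqref{e:macro} fails is at most
\[
c_\eta\sum_{r=1,2,4,\dots}e^{-c_2r/2}\sum_z|z|^d\,\PP\big(c\,r^\alpha\xi>\eta|z|^{d+\alpha}\big)\le c_\eta\,\EE\xi^p\sum_re^{-c_2r/2}r^{\alpha p}<\infty.
\]
This proves the claim. Now apply the strong Markov property at $\sigma_\Gamma$. If $|e_*|\ge\eta k$, the expected number of jumps along $e_*$ from sites of $\Lambda$ during the next $k^\alpha$ units of time is at most $3\sum_{u\in e_*\cap\Lambda}C_{e_*}G(u,u)\le6\eta$.

\smallskip
{\em Conclusion.} With probability at least $1-6\eta-o(1)$, the conclusion of Step 1 holds and all long jumps in $[0,t_k\wedge\tau]$ use one edge $e_*$, of length less than $\eta k$. On this event, consider times $t<t_k\wedge\tau$. The walk stays within $o(k)$ of $x$ until it first crosses $e_*$. Afterwards it stays within $o(k)$ of the endpoint reached at the most recent crossing. Hence $|X_t-x|\le\eta k+o(k)$. Leaving $\Lambda$ from such a site takes a jump longer than $k$, which has been excluded. So $\tau>t_k$, and
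\[
\limsup_k\max_{x\in\Lambda_0}P_x\Big(\sup_{t\le t_k}|X_t-x|>2\eta k\Big)\le6\eta.
\]
The left side is nonincreasing in $\eta$, so it is $0$.
\end{proof}

We can now finish the case $d>\alpha$. By \eqref{e:bad} and Lemma \ref{l:sum}(iii), there is $\eps_1>0$ such that for each $n$, eventually $|B_{k,n}\cap\Lambda|\le k^{d-\eps_1}$. By Lemma \ref{l:occ}, the expected time spent in $B_{k,n}\cap\Lambda$ before $k^\alpha$ is at most $(\log k)^3k^{\alpha-\eps_1/q}$. With $\gamma:=\eps_1/(2q)$ this is $o(t_k)$.

Combine this with Proposition \ref{p:short}. With probability $1-o(1)$, uniformly over starting points in $\Lambda_0$, the walk reaches the complement of $B_{k,n}$ by time $t_k$, and it moves $o(k)$ in doing so. The same holds with $n=n_k$ if $n_k\to\infty$ slowly enough. By the strong Markov property and \eqref{e:good}, the path $X^{(k)}-X^{(k)}_0$ then consists of an initial piece whose duration and size tend to $0$ in probability, followed by a process converging weakly to $Z$. Such an initial piece does not change the Skorohod limit. Hence $\max_{\Lambda_0}\Delta_k\to0$.

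\subsection{Necessity of the moment condition}

Suppose that $\mu<\infty$ and $\EE\Psi(\xi)=\infty$, so that $d\ge\alpha$. List the edges joining $[k,2k)^d$ to $-[k,2k)^d$, for $k=2,4,8,\dots$ in turn. Mark such an edge if $\xi_e\ge k^{d+\alpha}/g_k$. For large $s$, the sum $\sum_kk^{2d}\1_{\{k^{d+\alpha}/g_k\le s\}}$ is comparable to $\Psi(s)$. By the second Borel--Cantelli lemma, infinitely many edges are marked.

Let $e_j$ be the first marked edge after position $j$ in the list. Let $k_j$ be its scale and $u_j$ its endpoint in $[k_j,2k_j)^d$. Then $C_{e_j}\ge c/g_{k_j}$. Choose a power of two $k_j'\ge2$ comparable to $k_j^{1/2}$, and put $\lambda_j:=(k'_j)^{-\alpha}$. Since $d\ge\alpha$, the numbers $g_{k'_j}$ and $g_{k_j}$ are comparable.

Let $\sE^j$ be the form with $e_j$ deleted, and let $G_j$ be its $\lambda_j$-resolvent kernel at $(u_j,u_j)$. Given $e_j$, each other edge is either unconditioned or conditioned to be unmarked, so its variable $\xi_e$ has mean at most $\mu$. By \eqref{e:test},
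\[
\EE[g_{k_j}/G_j]\le\EE\big[g_{k_j}\,\sE^j_{\lambda_j}\big(\phi_{k'_j}(\cdot-u_j)\big)\big]\le c.
\]
By Fatou's lemma, almost surely $\limsup_jC_{e_j}G_j>0$.

Start the walk without $e_j$ at $u_j$, and run it for an independent exponential time of rate $\lambda_j$. The time it spends at $u_j$ is exponential with mean $G_j$. So under $P_{u_j}$, the original walk crosses $e_j$ before that exponential time with probability at least $C_{e_j}G_j/(1+C_{e_j}G_j)$. Now $1/\lambda_j=o(k_j^\alpha)$. Thus along a subsequence, with probability bounded below, $X^{(k_j)}$ has a jump of size at least $2$ at a time tending to $0$. This excludes tightness.

Pass to a further subsequence along which $k_j$ increases strictly and $u_j/k_j$ converges. Complete it to a sequence $(x_k)$, indexed by all positive integers, such that $x_k/k$ converges. This finishes the proof of Theorem \ref{t:rcm}. \qed

\section{Appendix}

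We work in the setting of Section 4, with $\mu<\infty$. Let $p_s(x,y)$ be the transition function of the minimal chain. By symmetry and translation invariance, the annealed mean number of jumps before time $t$ and before explosion is
\[
\int_0^t\EE\sum_yp_s(0,y)C(y)\,ds=\int_0^t\EE\Big[C(0)\sum_yp_s(0,y)\Big]ds\le t\,\EE C(0)<\infty.
\]
So $X$ does not explode. Consequently the measure $\sum_xP_x$ is stationary and invariant under time reversal on $[0,t]$. By translation invariance, the same holds under $\bP$ for the environment seen from $X$, jointly with the increments of $X$; cf.\ \cite{DFGW}.

For an antisymmetric function $\theta$ on $\Z^d\times\Z^d$, put
\begin{gather*}
S_t:=\sum_{s\le t}\theta(X_{s-},X_s),\qquad D_t:=\int_0^t\sum_yC_{X_sy}\,\theta(X_s,y)\,ds,\\
N_t:=\sum_{s\le t}\theta(X_{s-},X_s)^2+\int_0^t\sum_yC_{X_sy}\,\theta(X_s,y)^2\,ds.
\end{gather*}
The next lemma combines the decomposition of \cite{LZ} with Doob's inequality and with an exponential supermartingale of the type used in \cite{BeT}.

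\begin{lemma}\label{l:rev}
{\rm (i)} If $\theta$ is a translation covariant function of the environment with $\EE\sum_yC_{0y}\theta(0,y)^2<\infty$, then
\[
\bE\sup_{s\le t}D_s^2\le9t\,\EE\sum_yC_{0y}\theta(0,y)^2.
\]
{\rm (ii)} If $\theta$ vanishes off $\Lambda\times\Lambda$, where $\Lambda$ is finite, then for all $x\in\Z^d$ and $b,v>0$,
\[
P_x\Big(\sup_{s\le t}|S_s|>b,\ N_t\le v\Big)\le4\Big(|\Lambda|+t\sum_{y\in\Lambda}C(y)\Big)e^{-b^2/(8v)}.
\]
\end{lemma}

\begin{proof}
Let $M:=S-D$, which is a martingale. Let $\widehat M$ be the same functional of the path reversed on $[0,t]$. By antisymmetry, $\widehat M_t-\widehat M_{(t-s)-}=-S_s-D_s$. Writing $*$ for the supremum of the absolute value over $[0,t]$, we obtain
\[
S^*\vee D^*\le\tfrac12M^*+\widehat M^*.
\]
Part (i) follows from reversibility under $\bP$ and Doob's inequality.

For (ii), note that $e^{y-y^2/2}\le1+y+y^2/2$ for all real $y$. Hence $\exp(\beta M_s-\beta^2N_s/2)$ is a supermartingale for each real $\beta$. Taking $\beta=\pm b/(2v)$ gives
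\[
P_y(M^*>b/2,\ N_t\le v)\le2e^{-b^2/(8v)}\qquad\text{for every }y.
\]
The variable $N_t$ is unchanged by time reversal, and $M$ vanishes on $[0,\sigma_\Lambda]$. So by reversibility of $\sum_yP_y$ and the strong Markov property, the probability in (ii) is at most
\[
2\sum_yP_y(M^*>b/2,\ N_t\le v)\le4e^{-b^2/(8v)}\sum_yP_y(\sigma_\Lambda\le t).
\]
Finally, counting the jumps into $\Lambda$ under the stationary measure shows that $\sum_yP_y(\sigma_\Lambda\le t)\le|\Lambda|+t\sum_{y\in\Lambda}C(y)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BeT} B. Bercu and A. Touati, Exponential inequalities for self-normalized martingales with applications. {\em Ann. Appl. Probab.} 18 (2008).

\bibitem{BT} N. Berger and Y. Tokushige, Scaling limits for random walks on long range percolation clusters. arXiv:2403.18532.

\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Quantitative stochastic homogenization for random conductance models with stable-like jumps. arXiv:2306.15855.

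\bibitem{CKW} X. Chen, T. Kumagai and J. Wang, Random conductance models with stable-like jumps: quenched invariance principle. {\em Ann. Appl. Probab.} 31 (2021). arXiv:1805.04344.

\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai, Discrete approximation of symmetric jump processes on metric measure spaces. {\em Probab. Theory Related Fields} 155 (2013). Our references follow the numbering of the version dated August 31, 2010.

\bibitem{CY} Z.-Q. Chen and Y. Yu, Discrete approximation to time-changed Brownian motions. arXiv:2609.07789.

\bibitem{CS} N. Crawford and A. Sly, Simple random walk on long-range percolation clusters II: scaling limits. {\em Ann. Probab.} 41 (2013).

\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments. {\em J. Statist. Phys.} 55 (1989).

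\bibitem{EK} S. N. Ethier and T. G. Kurtz, {\em Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FH} F. Flegel and M. Heida, The fractional $p$-Laplacian emerging from homogenization of the random conductance model with degenerate ergodic weights and unbounded-range jumps. arXiv:1904.06889.

\bibitem{JS} J. Jacod and A. N. Shiryaev, {\em Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\em Comm. Math. Phys.} 104 (1986).

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\em Ast\'erisque} 157--158 (1988).

\bibitem{MRZ} Z.-M. Ma, M. R\"ockner and T.-S. Zhang, Approximation of arbitrary Dirichlet processes by Markov chains. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 1--22.

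\bibitem{MSS} A. Mimica, N. Sandri\'c and R. L. Schilling, Markov chain approximation of pure jump processes. {\em Acta Appl. Math.} 158 (2018).

\bibitem{M} U. Mosco, Composite media and asymptotic Dirichlet forms. {\em J. Funct. Anal.} 123 (1994).

\end{thebibliography}

\end{document}
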